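\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathsf{E}\,}
\def\re{\mathrm{Re}\,}
\def\sech{\mathrm{sech}}

\title{Scaling Laws in Shadow Dynamics for Any Nucleus:\\
Inelastic Screening Does Not Weaken}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scaling law for the inelastic shadow correction is derived for any nucleus, to all orders of rescattering, in the Froissart regime of the multichannel eikonal theory. The scaling function is explicit and has a positive lower bound that does not depend on the fluctuations of the projectile. For the deuteron its exact range is found. The previously predicted weakening of inelastic screening is traced to a neglected kinematic limit. In the setting where it was conjectured, the law $\sigma^{tot}_{hA}=A\sigma^{inel}_{hN}$ is shown to hold for all $A$ if and only if $\sigma^{el}_{hN}/\sigma^{tot}_{hN}\to0$.
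\end{abstract}

\section{INTRODUCTION}

The nucleons of a nucleus screen one another, so their cross sections do not simply add. For a hadron $h$ and a nucleus of $A$ nucleons one writes
\be
\sigma^{tot}_{hA}=A\sigma^{tot}-\delta\sigma^{el}_A-\delta\sigma^{inel}_A .
\ee
Cross sections with no target index refer to a free nucleon. The correction $\delta\sigma^{el}_A$ comes from elastic rescattering and was found by Glauber \cite{Gl}. The correction $\delta\sigma^{inel}_A$ comes from diffractive excitation of the projectile between collisions \cite{PR,Gr}.

Using a Gaussian model of three-body forces, Arkhipov \cite{A1,A2} put both corrections for the deuteron in the scaling form
\be
\delta\sigma^{el}=2\sigma^{el}\frac{x_{el}}{1+x_{el}},\qquad
\delta\sigma^{inel}=2\sigma^{ex}_{sd}\frac{x_{inel}}{(1+x_{inel})^{3/2}} .\label{ark}
\ee
Here $x_{el}=2B_{el}/R_d^2$ and $x_{inel}=2B_{sd}/R_d^2$ compare the slopes of the diffraction cones with the deuteron size $R_d$, and $\sigma_{sd}^{ex}$ is the single dissociation cross section with a mass cut. The second scaling function reaches a maximum $2/(3\sqrt3)$ and then falls to zero. Arkhipov concluded that inelastic screening weakens at superhigh energies. He obtained the case $A=2$ of the relation
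\be
\sigma^{tot}_{hA}\simeq A\sigma^{inel},\qquad s\to\infty,\label{conj}
\ee
and conjectured it for every nucleus (see also \cite{A3}).

For $A>2$, the formula of Karmanov and Kondratyuk \cite{KK} relates $\delta\sigma_A^{inel}$ to dissociation, but only in the lowest order and with an assumed absorption of the excited state. The eigenstate method \cite{GW,KL,MP}, reviewed in \cite{K}, includes all orders. It requires a distribution of eigenstates and is usually evaluated numerically for a chosen one \cite{GS,OPS}.

It is also known that a supercritical Pomeron produces an expanding black disc \cite{DKLT}, whose edge gives $\sigma_{sd}\propto\ln s$ \cite{GLM,ANN}. Frankfurt, Strikman and Zhalov \cite{FSZ} argued that in this regime $\sigma^{tot}_{hA}/\sigma^{tot}\to1$. This already conflicts with (\ref{conj}) for a black disc. Their calculation leaves out inelastic screening and does not cover other profiles.

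Here we determine the high-energy form of the all-order scaling function
\be
a^{inel}_A(s)=\frac{\delta\sigma_A^{inel}}{2\sigma_{sd}}
\ee
for any $A$, any nuclear wave function and a general, energy-dependent distribution of eigenstates. The main results are the law (\ref{law}) and the bounds (\ref{low}), (\ref{deut}), (\ref{up}) and (\ref{fin}). We then settle the conjecture (\ref{conj}) for arbitrary complex profiles and correct the second function in (\ref{ark}).

\section{SCATTERING FROM NUCLEI, THE EDGE OF THE DISC AND SINGLE DIFFRACTION DISSOCIATION}

We use the eigenstate form of the Glauber--Gribov theory \cite{KL,K}. The projectile is a superposition of states $g$ that do not mix while crossing the nucleus. Spin and the difference between proton and neutron are neglected.

Let $S(\vec b;g)$, with $|S|\le1$, be the $S$-matrix element of the state $g$ on a nucleon that stays intact. Let $\E$ denote the average over eigenstates, and put $\bar S=\E S$. Then
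\be
\sigma^{tot}=2\re\!\int\! d^2b\,(1-\bar S),\quad
\sigma^{el}=\!\int\! d^2b\,|1-\bar S|^2,\quad
\sigma_{sd}=\!\int\! d^2b\,\E|S-\bar S|^2,
\ee
and $\sigma^{inel}=\sigma^{tot}-\sigma^{el}$.

Let $\vec r_j$ be the transverse positions of the nucleons and $S_j=S(\vec b-\vec r_j;g)$. Angular brackets denote the average over the nuclear ground state, with arbitrary correlations. We have
\be
\sigma^{tot}_{hA}=2\re\Big\langle\int d^2b\,\Big(1-\E\prod_jS_j\Big)\Big\rangle .\label{gg}
\ee
The Glauber approximation replaces each $S_j$ by $\bar S_j$. Hence
\be
\delta\sigma_A^{inel}=2\re\Big\langle\int d^2b\,J\Big\rangle,\qquad
J=\E\prod_jS_j-\prod_j\bar S_j .
\ee

Take an independent copy $g'$ of $g$, and put $S_j'=S(\vec b-\vec r_j;g')$ and $f_j=S_j-S_j'$. Removing the factors from the joint average one at a time gives
\[
J=\frac12\sum_{k=2}^A\E\Big[\Big(\prod_{j<k}S_j-\prod_{j<k}S_j'\Big)f_k\Big]\prod_{j>k}\bar S_j .
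\]
The remaining difference of products also telescopes, so
\be
J=\frac12\sum_{i<k}\E\Big[f_if_k\prod_{j<i}S_j\prod_{i<j<k}S'_j\Big]\prod_{j>k}\bar S_j .\label{tel}
\ee
Since $\frac12\int d^2b\,\E|f_j|^2=\sigma_{sd}$, the Schwarz inequality gives, for every configuration of nucleons,
\be
\int d^2b\,|J|\le\tfrac12A(A-1)\,\sigma_{sd}.\label{crude}
\ee

In the rest of this section and in Section 3 we take the multichannel eikonal
\be
S(\vec b;g)=\mathsf E_\gamma\exp\big[-e^{i\theta}g\gamma\,\Omega(s,b)\big],\qquad|\theta|<\pi/2 .\label{eik}
\ee
The fixed phase $\theta$ allows for a real part of the amplitude. The strength $\gamma$ labels the eigenstates of the nucleon and has any fixed distribution in an interval $[\kappa,1]$ with $\kappa>0$. The strength $g$ has any distribution not concentrated at one point. This distribution may change with energy, and we write $|\ln g|\le w(s)$.

The opacity $\Omega>0$ is smooth and decreases with $b$. Define $R(s)$ by $\Omega(s,R)=1$. By the \emph{Froissart regime} we mean that, as $s\to\infty$,
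\begin{itemize}
\item[(i)] $R\to\infty$ and $w/R\to0$;
\item[(ii)] $-\partial_b\ln\Omega\to\mu>0$ whenever $b/R\to1$;
\item[(iii)] $-\partial_b\ln\Omega\ge\mu_0$ for $b\ge R$, with a constant $\mu_0>0$.
\end{itemize}
An opacity with the tail $s^\Delta b^ke^{-\mu b}$, $\Delta>0$, has these properties. So does a Regge pole with intercept $1+\Delta$ and slope $\alpha'$, for which $\mu=\sqrt{\Delta/\alpha'}$. In both cases $R\propto\ln s$.

We now reduce the integrals to the edge of the disc. The errors must be small compared with $\sigma_{sd}$, however narrow or wide the distribution of $g$ becomes. Put $\tau=\ln\Omega$, so that $S=\Phi(\tau+\ln g)$ with
\[
\Phi(\tau)=\mathsf E_\gamma\exp(-e^{i\theta}\gamma e^\tau),\qquad |\Phi'|,\,|\Phi''|\le Ce^{-|\tau|}.
\]
The positive constants $C$ and $c$ never depend on $s$ or on the distribution of $g$. With $D=\ln(g/g')$, define
\[
F(\tau)=\Big|\int_{\ln g'}^{\ln g}e^{-|\tau+v|}dv\Big|,\qquad W=\E F^2,\qquad m=\E\min(D^2,|D|).
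\]
The difference $f(\tau)=\Phi(\tau+\ln g)-\Phi(\tau+\ln g')$ obeys $|f|,|f'|\le CF$. Regard $J$ as a function of the variables $\tau_j=\ln\Omega(s,|\vec b-\vec r_j|)$. Equation (\ref{tel}) then gives
\be
|J|,\ |\partial J/\partial\tau_k|\le C\sum_jW(\tau_j).\label{JW}
\ee

We have $\int F\,d\tau=|D|$ and $F\le\min(|D|,2)$. For $|\tau|\ge w$ we also have $F\le e^{w-|\tau|}\min(|D|,1)$. Together with $F(\tau+v)\le e^{|v|}F(\tau)$, these facts give
\be
\begin{gathered}
W(\tau+v)\le e^{2|v|}W(\tau),\qquad \int W\,d\tau\le2m,\\
W(\tau)\le m\,e^{2w-2|\tau|}\quad\mbox{for }|\tau|\ge w .
\end{gathered}\label{W}
\ee
The integral $\int|f|^2d\tau$ is a continuous function of $D$ alone and is positive for $D\ne0$. It behaves as $D^2\int|\Phi'|^2d\tau$ at small $D$. At large $|D|$ it behaves as $|D|$, because $\Phi$ passes from 1 to 0. Therefore
\be
N\equiv\frac12\int d\tau\,\E|f|^2\ge c\,m .\label{Nm}
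\ee

Fix the positions $\vec r_j$ and choose $\ell(s)$ with $w+\ln\mu R\ll\mu\ell\ll\mu R$. By (ii), $\partial_b\tau=-\mu+o(1)$ uniformly for $|b-R|\le2\ell$. Outside the ring $|b-R|\le\ell$, every $|\tau_j|$ eventually exceeds $\mu\ell/2$. By (\ref{JW}), (\ref{W}) and (iii), that region contributes to $\int d^2b\,|J|$ only $O(R^2m\,e^{2w-\mu\ell})=o(m)$.

Within the ring write $\vec b=b\vec n$, where the unit vector $\vec n$ has azimuth $\varphi$. Uniformly in the ring,
\[
\tau_j=\tau(b)+u_j+o(1),\qquad u_j=\mu\,\vec n\cdot\vec r_j,\qquad
d^2b=\frac R\mu\,(1+o(1))\,|d\tau|\,d\varphi .
\]
By (\ref{JW}) and (\ref{W}), replacing $\tau_j$ by $\tau+u_j$ changes $J$ by $o(1)W(\tau)$. Extending the $\tau$ integral to the whole line changes it by $o(m)$. Thus
\be
\int d^2b\,J=\frac R\mu\Big[\int d\varphi\int d\tau\,J(\tau+u_1,\dots,\tau+u_A)+o(m)\Big].\label{ring}
\ee
The same steps applied to $\E|f|^2$ give $\sigma_{sd}=(2\pi R/\mu)[N+o(m)]$.

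The remaining integrals follow from Frullani's formula,
\[
\int d\tau\,\big(e^{-\alpha_1e^\tau}-e^{-\alpha_2e^\tau}\big)=\ln\alpha_2-\ln\alpha_1,\qquad\re\alpha_{1,2}>0 .
\]
Let $g_j$ and $\gamma_j$ be independent copies of $g$ and $\gamma$. The two terms of $J$ are averages of such exponentials, with $\alpha_1=e^{i\theta}g\sum_j\gamma_je^{u_j}$ and $\alpha_2=e^{i\theta}\sum_jg_j\gamma_je^{u_j}$. The phase cancels, and $\int d\tau\,J=\mathsf E_\gamma L(p)$, where
\be
L(p)=\E\ln\sum_{j=1}^Ap_jg_j-\E\ln g,\qquad
p_j=\frac{\gamma_j\,e^{\mu\vec n\cdot\vec r_j}}{\sum_k\gamma_k\,e^{\mu\vec n\cdot\vec r_k}} .\label{L}
\ee
The average in $L$ is over the $g_j$ at fixed $p$.

For $N=\int d\tau\,(\E|S|^2-|\bar S|^2)$ we take $\alpha_1=g(e^{i\theta}\gamma_1+e^{-i\theta}\gamma_2)$ and $\alpha_2=e^{i\theta}g\gamma_1+e^{-i\theta}g'\gamma_2$. With $\beta=\frac12\ln(\gamma_1/\gamma_2)$ and $z=\sinh^2(D/2)$ this gives
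\be
N=\E\ln\Big|\frac{\cosh(\beta+i\theta+D/2)}{\cosh(\beta+i\theta)}\Big|
=\frac12\,\E\ln\Big|1+\frac{z}{\cosh^2(\beta+i\theta)}\Big| .\label{N}
\ee
The last step uses the symmetry $D\to-D$.

Finally, divide (\ref{ring}) by $\sigma_{sd}$. By (\ref{Nm}) the error tends to zero for each configuration. The exact ratio is bounded by $A(A-1)/2$ through (\ref{crude}). Its edge approximation has the same bound, by the Schwarz inequality in $\tau$. Dominated convergence therefore allows the nuclear average to be taken. From now on the angular brackets also include the averages over $\vec n$ and the $\gamma_j$.

We have obtained the scaling law. \emph{In the Froissart regime, for every nucleus,}
\be
\boxed{\;a_A^{inel}(s)=\frac{\langle L(p)\rangle}{N}+o(1),\qquad
\sigma_{sd}=\frac{2\pi R}{\mu}\,N\,(1+o(1)).\;}\label{law}
\ee

The weight $p_j$ is the share of nucleon $j$ in the opacity met by a projectile that grazes the disc on the side $\vec n$. In the Glauber approximation the projectile takes a new strength at each nucleon, whereas in fact it keeps the same one. This difference moves the edge by the distance $L(p)/\mu$. Both $\delta\sigma_A^{inel}$ and $\sigma_{sd}$ are proportional to the circumference of the disc, so the growing radius cancels in their ratio.

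\section{PROPERTIES OF THE INELASTIC SCALING FUNCTION}

We use one standard fact. Write $p\prec q$ if the two vectors have equal sums and, for each $k$, the sum of the $k$ largest entries of $p$ is at most that of $q$. A symmetric concave function is then at least as large at $p$ as at $q$. The use of this ordering for weighted sums of random variables goes back to Marshall and Proschan \cite{MaP}. The function $L$ is symmetric and concave.

\paragraph{Lower bound for any nucleus.}
Define
\[
\Lambda(k)=\tfrac12\,\E\ln(1+kz).
\]
This function is increasing and concave, and $\Lambda(0)=0$. Hence
\be
\Lambda(\lambda k)\ge\lambda\Lambda(k),\qquad0\le\lambda\le1 .\label{conc}
\ee
For $p_1+p_2=1$ we have $(p_1g+p_2g')(p_1g'+p_2g)=gg'(1+4p_1p_2z)$, and so
\be
L(p_1,p_2)=\Lambda(4p_1p_2).\label{L2}
\ee
Since $|\cosh(\beta+i\theta)|\ge\cos\theta\cosh\beta$, Eqs.~(\ref{N}) and (\ref{conc}) give
\be
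N\cos^2\theta\le\mathsf E_\gamma\Lambda(\sech^2\beta)\le\Lambda(1).\label{Nup}
\ee
Let $P=\max(\frac12,p_1,\dots,p_A)$. Then $p\prec(P,1-P,0,\dots,0)$, so $L(p)\ge4P(1-P)\Lambda(1)$. Thus, \emph{for every $A\ge2$,}
\be
\liminf_{s\to\infty}a_A^{inel}(s)\ge\cos^2\theta\,\langle4P(1-P)\rangle>0 .\label{low}
\ee
The bound contains neither the energy nor the distribution of $g$. If that distribution is fixed and $R\propto\ln s$, then $\delta\sigma_A^{inel}$ grows as $\ln s$.

\paragraph{Exact range for the deuteron.}
Put $u=\frac12\mu\,\vec n\cdot(\vec r_1-\vec r_2)$, so that $4p_1p_2=\sech^2(u+\beta)$. The distribution of $\beta$ is even. For $k_\pm=\sech^2(u\pm\beta)$ we have
\[
(1+k_+z)(1+k_-z)\ge\big(1+z\sqrt{k_+k_-}\big)^2,\qquad
\sqrt{k_+k_-}\ge\sech^2u\;\sech^2\beta .
\]
With (\ref{conc})--(\ref{Nup}) it follows that
\[
\mathsf E_\gamma L\ge\mathsf E_\gamma\Lambda(\sech^2u\;\sech^2\beta)\ge N\cos^2\theta\;\sech^2u .
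\]
An upper bound is supplied by (\ref{crude}). Thus \emph{every limit point of $a_2^{inel}(s)$ obeys}
\be
\cos^2\theta\,\Big\langle\sech^2\frac{\mu\,\vec n\cdot(\vec r_1-\vec r_2)}2\Big\rangle\le a_2^{inel}\le1 .\label{deut}
\ee
\emph{Neither end can be improved, for any wave function.} Indeed, take $\gamma$ constant and let $g$ have two values. The limit is then $\langle\ln(1+z\,\sech^2u)\rangle/\ln(1+z/\cos^2\theta)$, where $z>0$ is a free parameter. It tends to the left end as $z\to0$ and to the right end as $z\to\infty$.

\paragraph{Monotonicity and upper bound.}
In this paragraph $\gamma$ is constant, so $N=\Lambda(1/\cos^2\theta)\ge\Lambda(1)$. Scale the nucleus at fixed shape, $\vec r_j=R_A\vec e_j$, and fix the distribution of $g$. The limit in (\ref{law}) then depends on $\mu$ and $R_A$ only through
\be
x=\frac1{\mu^2R_A^2}.
\ee
This variable compares the thickness of the edge with the size of the nucleus.

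Arrange the numbers $v_j=\vec n\cdot\vec e_j$ in decreasing order. The ratio of the sum of the $k$ largest weights to the sum of the others is
\[
\sum_{j\le k}e^{(v_j-v_k)/\sqrt x}\Big/\sum_{j>k}e^{(v_j-v_k)/\sqrt x},
\]
and it does not increase with $x$. Hence $p(x')\prec p(x)$ for $x'>x$, and \emph{the scaling function is nondecreasing in $x$ for every nucleus.}

At $x\to\infty$ its numerator tends to $L_A=L(1/A,\dots,1/A)$. To bound this number put $\chi(y)=\E e^{-gy}=e^{-\psi(y)}$. The function $\psi$ is concave and increases from 0 to $\infty$, so $y\psi'\le\psi$. Frullani's formula in the variables $y$ and $\psi$ gives
\[
\int_0^\infty(\chi-\chi^A)\frac{dy}y=L_A+\ln A,\qquad
\int_0^\infty(\chi-\chi^A)\frac{d\psi}\psi=\ln A .
\]
Subtracting, we find
\be
L_A=\int_0^\infty(\chi-\chi^A)\Big(1-\frac{y\psi'}{\psi}\Big)\frac{dy}{y}.
\ee
The second factor is nonnegative, and $\chi-\chi^A\le(A-1)(\chi-\chi^2)$. Since $L_2=\Lambda(1)\le N$, we obtain
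\be
\limsup_{s\to\infty}a_A^{inel}(s)\le A-1 .\label{up}
\ee
\emph{This bound is sharp for every wave function.} Let $g=G$ with probability $\nu$, and $g=1$ otherwise. As $G\to\infty$,
\[
\frac{L(p)}{\ln G}\to1-\nu-(1-\nu)^A,\qquad\frac N{\ln G}\to\nu(1-\nu).
\]
The ratio of these limits tends to $A-1$ as $\nu\to0$.

\paragraph{Growing fluctuations.}
Return to general $\gamma$. Let $\ln g=w(s)\zeta$, where $\zeta$ has a fixed distribution in $[-1,1]$ and $1\ll w\ll\mu R$. For a fixed configuration, Eqs.~(\ref{L}) and (\ref{N}) give
\[
L=w\big(\E\max_j\zeta_j-\E\zeta\big)+O(1),\qquad N=\tfrac12w\,\E|\zeta_1-\zeta_2|+O(1).
\]
By dominated convergence,
\be
a_A^{inel}\to\frac{2\,(\E\max_{j\le A}\zeta_j-\E\zeta)}{\E|\zeta_1-\zeta_2|}.
\ee
The wave function and the phase have dropped out. The limit is 1 for the deuteron. For $A=3$ it is $3/2$ whenever $\zeta$ is symmetric, because the range of three numbers is half the sum of their mutual distances.

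\paragraph{A bound at finite energy.}
We now drop (i)--(iii) and fix $s$. We take $\theta=0$ and assume that $\Omega$ is integrable, with
\[
0\le-\partial_b\ln\Omega\le\mu_*\quad\mbox{for all }b.
\]
The usual dipole overlap $(\mu b)^3K_3(\mu b)$ satisfies this with $\mu_*=\mu$.

Put $y_j=\gamma_j\Omega(s,|\vec b-\vec r_j|)$, $T=\sum_jy_j$ and $Y=\max(T/2,y_1,\dots,y_A)$. Then $J=\mathsf E_\gamma[\chi(T)-\prod_j\chi(y_j)]$. Since $\psi$ is concave and $y\prec(Y,T-Y,0,\dots,0)$, the product is at most $\chi(Y)\chi(\lambda Y)$, where $\lambda=(T-Y)/Y\le1$. For $g<g'$,
\[
e^{-g\lambda Y}-e^{-g'\lambda Y}=\int_g^{g'}\lambda Ye^{-v\lambda Y}dv\ge\lambda\,(e^{-gY}-e^{-g'Y}).
\]
Writing $V(y)$ for the variance of $e^{-gy}$, we get
\be
\chi(T)-\prod_j\chi(y_j)\ge\mathrm{Cov}\big(e^{-gY},e^{-g\lambda Y}\big)\ge\lambda V(Y)\ge0 .\label{cov}
\ee

For a direction $\vec n$, let $i=i(\vec n)$ be the nucleon with the largest $\vec n\cdot\vec r_i$. On the ray $\vec b=\vec r_i+\rho\vec n$, $\rho>0$,
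\[
|\vec b-\vec r_j|^2=\rho^2+2\rho\,\vec n\cdot(\vec r_i-\vec r_j)+|\vec r_i-\vec r_j|^2 .
\]
So $i$ is the nearest nucleon along the whole ray. The rays are therefore disjoint, with area element $\rho\,d\rho\,d\varphi$. By (\ref{cov}) the rest of the plane may be discarded. On each ray the bound on the slope of $\ln\Omega$ and $\gamma_j/\gamma_k\ge\kappa$ give
\be
\lambda\ge\lambda_0\equiv\min\Big(1,\ \kappa\sum_{j\ne i(\vec n)}e^{-\mu_*|\vec r_j-\vec r_{i(\vec n)}|}\Big).
\ee
All distances grow along the ray, at a rate of at most 1. Hence $0\le-\partial_\rho\ln Y\le\mu_*$. Also $Y\ge\gamma_i\Omega(s,\rho)$. Put $U(y)=\int_0^yV(v)\,dv/v$, which is increasing. Integrating by parts twice,
\begin{align*}
\mu_*\int V(Y)\,\rho\,d\rho&\ge-\int\rho\,dU(Y)=\int U(Y)\,d\rho\\
&\ge\int U(\gamma_i\Omega)\,d\rho=\int V(\gamma_i\Omega)\,|\partial_\rho\ln\Omega|\,\rho\,d\rho .
\end{align*}
By Jensen's inequality, $\mathsf E_\gamma V(\gamma\Omega)\ge\E|S-\bar S|^2$. Let $\bar\mu$ be the mean of $|\partial_b\ln\Omega|$ with the weight $\E|S-\bar S|^2d^2b/\sigma_{sd}$. We conclude that, \emph{at every energy and for every nucleus,}
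\be
a_A^{inel}(s)\ge\frac{\bar\mu}{\mu_*}\,\langle\lambda_0\rangle .\label{fin}
\ee
Absorption on the other nucleons, which is included here to all orders, thus cannot remove the inelastic correction.

\section{ASYMPTOTIC DEPENDENCE ON THE MASS NUMBER}

We turn to the conjecture (\ref{conj}). In this section $S$ in (\ref{gg}) is any complex function with $|S|\le1$, so grey and reflective profiles are allowed. We keep two features of the setting of \cite{A1,A2}. First, $\sigma_{sd}=o(\sigma^{tot})$. Second, the elastic cone shrinks: for each $q_0>0$, momentum transfers $q>q_0$ contribute $o(\sigma^{tot})$ to $\sigma^{el}$.

By (\ref{crude}), the inelastic correction is $o(\sigma^{tot})$. Put $\Gamma=1-\bar S$ and $\Gamma_j=1-\bar S_j$. In the $L^2$ norm, $\|\Gamma\|^2=\sigma^{el}\le\sigma^{tot}$. Parseval's formula and the shrinkage give
\[
\|\Gamma_j-\Gamma\|^2=\int|e^{i\vec q\cdot\vec r_j}-1|^2\,d\sigma^{el}=o(\sigma^{tot}).
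\]
Expand $1-\prod_j(1-\Gamma_j)$. The linear terms contribute $A\sigma^{tot}$ for any positions. Since $|\Gamma|\le2$, the integral of a term with $k\ge2$ factors differs from $\int d^2b\,\Gamma^k$ by at most $2^{k-2}\|\Gamma\|\sum_j\|\Gamma_j-\Gamma\|$. Dominated convergence now gives
\be
\begin{gathered}
\sigma^{tot}_{hA}-A\sigma^{inel}=\int d^2b\;d_A+o(\sigma^{tot}),\\
d_A=2\re(1-\bar S^A)-A(1-|\bar S|^2).
\end{gathered}
\ee
For $\bar S=X+iZ$ with $X$ and $Z$ real,
\begin{align*}
d_2&=4Z^2,\\
d_3&=-(1-X)^2(1+2X)+(3+6X)Z^2,\\
d_4&=-2(1-X^2-Z^2)^2+16X^2Z^2 .
\end{align*}
Therefore
\[
5d_2+d_3-d_4=(1-X)^2(1+2X+2X^2)+Z^2(19+6X-12X^2+2Z^2).
\]
For $|X|\le1$ the coefficient of $(1-X)^2$ is at least $\frac12$, and that of $Z^2$ is at least 1. The whole expression is thus at least $\frac12|\Gamma|^2$. For any nuclei with $A=2,3,4$ we obtain
\be
5\sigma^{tot}_{h2}+\sigma^{tot}_{h3}-\sigma^{tot}_{h4}-9\sigma^{inel}\ge\tfrac12\sigma^{el}-o(\sigma^{tot}).\label{nogo}
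\ee

If (\ref{conj}) holds for these three nuclei, the left side is $o(\sigma^{tot})$, and so $\sigma^{el}=o(\sigma^{tot})$. Conversely, every term with $k\ge2$ factors is $O(\sigma^{el})$, so $\sigma^{el}=o(\sigma^{tot})$ implies (\ref{conj}) for each $A$. Hence \emph{the law (\ref{conj}) holds for all $A$ if and only if $\sigma^{el}/\sigma^{tot}\to0$.}

Unitarity and analyticity require $\sigma^{el}\ge\mathrm{const}\,(\sigma^{tot})^2/\ln^2s$ \cite{M}. The conjecture therefore fails, already for some $A\le4$, whenever $\sigma^{tot}$ grows as $\ln^2s$.

\section{COMPARISON TO THE GAUSSIAN SCALING LAW}

It remains to explain why (\ref{ark}) behaves differently from (\ref{law}). Equation (\ref{ark}) includes masses $M_X^2=\xi s$ for which the longitudinal transfer $M_N\xi$ matters. For the deuteron they are covered by Gribov's formula \cite{Gr,K},
\be
\delta\sigma^{inel}=2\int d\xi\int_{-\infty}^{t_+}dt\,F_d(t)\,\frac{d\sigma}{dt\,d\xi},\qquad t_+=-M_N^2\xi^2 .\label{grib}
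\ee
As usual we work to leading order in $\xi$ and let the form factor cut off the $\xi$ integral. We take $F_d(t)=e^{R_d^2t/2}$, which reproduces the elastic function in (\ref{ark}).

With its weak mass dependence neglected, the spectrum of \cite{A2} is $d\sigma/dt\,d\xi=Ke^{B_{sd}t}$. The mass cut is $\xi\le\varepsilon=\sqrt{2\pi}/(2M_NR_d)$. In this section $x$ stands for $x_{inel}$. The integrals in (\ref{grib}) give
\be
\delta\sigma^{inel}=2\,\frac{K\varepsilon}{B_{sd}}\,\frac{x}{(1+x)^{3/2}} .
\ee
This agrees with the three-body result, Eq.~(21) of \cite{A2}. It becomes (\ref{ark}) if $\sigma_{sd}^{ex}$ is identified with $K\varepsilon/B_{sd}$.

That identification amounts to setting $t_+=0$. The definition of $\sigma^{ex}_{sd}$ in \cite{A1,A2} contains the true limit $t_+$. Since $B_{sd}M_N^2\varepsilon^2=\pi x/4$, this limit cannot be neglected once $x$ is of order one. Keeping it gives
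\[
\sigma_{sd}^{ex}=\frac K{B_{sd}}\int_0^\varepsilon d\xi\,e^{-B_{sd}M_N^2\xi^2}
=\frac{K\varepsilon}{B_{sd}}\,\frac{\mathrm{erf}(\sqrt{\pi x}/2)}{\sqrt x}.
\]
The scaling function of the Gaussian model is therefore
\be
a^{inel}(x)=\Big(\frac x{1+x}\Big)^{3/2}\frac1{\mathrm{erf}(\sqrt{\pi x}/2)} .\label{corr}
\ee
\emph{It increases strictly from 0 to 1.} Indeed,
\[
2x\frac{d\ln a^{inel}}{dx}=\frac3{1+x}-\Big[\int_0^1e^{\pi x(1-v^2)/4}dv\Big]^{-1}
\ge\frac3{1+x}-\frac1{1+\pi x/6}>0 .
\]

The absence of weakening does not depend on the mass spectrum. Let $K(\xi)\ge0$ be arbitrary. For each $\xi\le\varepsilon$, the form factor multiplies the $t$ integral by $e^{R_d^2t_+/2}x/(1+x)$, and $R_d^2|t_+|/2\le\pi/4$. Larger masses add a nonnegative amount. Hence
\be
a^{inel}\ge e^{-\pi/4}\frac{x}{1+x}.
\ee

We make no new fit to the data. At $x=0.2$ the functions (\ref{ark}) and (\ref{corr}) differ by about 5 percent, and in the fits of \cite{A1} the inelastic correction is only about a tenth of the elastic one. At such $x$ the two laws give nearly the same total cross section. At $x=2$, the position of the claimed maximum, Eq.~(\ref{corr}) gives $0.59$ in place of $0.38$.

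The bound (\ref{deut}) is easily estimated for the same deuteron, in which each component of $\vec r_1-\vec r_2$ is Gaussian with variance $R_d^2$. Using $\sech^2u\ge e^{-u^2}$, we get
\be
\liminf_{s\to\infty}a_2^{inel}\ge\frac{\cos^2\theta}{\sqrt{1+\mu^2R_d^2/2}} .
\ee
For $R_d^2=66.61\ \mathrm{GeV}^{-2}$ \cite{A1}, $\mu=2m_\pi$ and $\theta=0$, the right side exceeds $0.52$. This is above the largest value allowed by (\ref{ark}).

\section{SUMMARY AND DISCUSSION}

The scaling relation between inelastic screening and single dissociation extends from the deuteron to every nucleus and to all orders of rescattering. In the Froissart regime the scaling function is given by (\ref{law}). The length that it compares with the nuclear size is the thickness of the edge of the disc, and the radius of the disc drops out.

The function stays away from zero, whatever the fluctuations of the projectile. For the deuteron its exact range is (\ref{deut}). When the target nucleons do not fluctuate, it is monotonic in the scaling variable and has the sharp upper bound $A-1$. For fixed fluctuations the inelastic correction grows as $\ln s$. Its share of the total cross section still falls, as noted in \cite{FSZ}, but only because the share of dissociation itself falls.

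The maximum in (\ref{ark}) disappears within the Gaussian model once $t_+$ is kept. The conjecture (\ref{conj}) survives only for an asymptotically transparent nucleon, for which shadowing is absent at leading order.

These are results of the Glauber--Gribov theory under the stated assumptions, and they are not derived from QCD. Sections 2--4 treat the eigenstates as frozen, which requires $M_X^2\ll s/(M_NR_A)$. Heavier states have been included only for the deuteron. Extending (\ref{law}) to such states for $A>2$ remains open.

\end{document}
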